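\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\title{Every perfect compact set supports a spectral measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05, 42A55, 28A80}
\keywords{Spectral measures, supports, local dimension, lacunary sets, Riesz products}

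\begin{document}

\begin{abstract}
We determine the compact supports of spectral measures: an infinite compact subset of $\R^d$ occurs if and only if it has no isolated points. More precisely, for every compactly supported probability measure $\sigma$ without atoms there is a spectral measure with the same support whose masses on balls match those of $\sigma$, up to doubling the radius and an arbitrarily slowly growing factor. It follows that both parts of the uniformity conjecture of Dutkay and Lai fail, already for orthogonal bases on the line. We also prove that every lacunary sequence with ratio $q>2$ is a spectrum of some measure, and that this is false for $q=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spectral measures and their supports.}
A Borel probability measure $\mu$ on $\R^d$ is called \textit{spectral} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\lambda\cdot x}:\lambda\in\Lambda\}$. The set $\Lambda\subset\R^d$ is then a \textit{spectrum} of $\mu$. For normalized Lebesgue measure on a set, this property was introduced by Fuglede \cite{Fug}, who conjectured that it is equivalent to tiling by translations. The conjecture fails in general \cite{Tao}, even in the plane \cite{Zhang}. Still, spectrality is a strong geometric restriction in that setting. For instance, a spectral convex body must be a polytope that tiles \cite{LM}.

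Jorgensen and Pedersen \cite{JP} discovered that singular measures can behave in either way. The natural measure on the Cantor set of ratio $1/4$ is spectral, while the one on the middle-third Cantor set does not have even three mutually orthogonal exponentials. Many further spectral measures are now known. They include the self-affine measures generated by Hadamard triples \cite{DHL}, measures of every Hausdorff dimension \cite{DS} and, very recently, Salem measures \cite{LSX,FWZ}. In these constructions the support is built together with the measure, out of arithmetically chosen digit sets. On the negative side, the surface measure of a sphere does not even have a Fourier frame \cite{ILLW}.

\subsection{The support problem and the uniformity conjecture.}
These results leave open what happens when the set is given in advance and only the measure may be chosen.

\begin{problem}\label{problem}
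Which compact subsets of $\R^d$ are supports of spectral measures? What does spectrality imply about the distribution of the mass on the support?
\end{problem}

The known theorems on the second question point towards uniformity. A measure with a Fourier frame is of pure type \cite{HLL}. An absolutely continuous spectral measure is a multiple of Lebesgue measure on a set \cite{DL}, and a self-affine spectral measure has equal weights \cite{DC}. Dutkay and Lai call $\mu$ \textit{translationally absolutely continuous} if, for every Borel set $F\subset\supp\mu$ with $\mu(F)>0$ and every $t\in\R^d$, the measure $E\mapsto\mu((E\cap F)+t)$ is absolutely continuous with respect to $\mu$. At the end of \cite{DL} they proposed the following.

\begin{conjecture}\label{conj}
A measure with a Fourier frame is translationally absolutely continuous and has only one local dimension.
\end{conjecture}

Fu and Lai \cite{FL} gave evidence for the first assertion. Lev \cite{Lev} constructed Fourier frames for sums of measures of different dimensions lying in complementary subspaces, so the second assertion fails for frames when $d\ge2$. An extra coordinate makes irregular examples much easier to find. Indeed, the image of Lebesgue measure on $[0,1]$ under $x\mapsto(x,g(x))$ has the spectrum $\Z\times\{0\}$ for any Borel function $g$. Such devices are not available on the line, and they do not apply to a general prescribed support.

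\subsection{Main results.}
Our main theorem shows that, among measures without atoms, spectrality restricts neither the support nor the local dimensions.

\begin{theorem}\label{main}
Let $\sigma$ be a probability measure on $\R^d$ with compact support $K$ and no atoms. Let $\omega:(0,1]\to(1,\infty)$ be non-increasing, with $\omega(r)\to\infty$ as $r\to0$. Then there is a spectral measure $\mu$ with $\supp\mu=K$, singular with respect to Lebesgue measure, such that:
\begin{enumerate}
\item for all $x\in K$ and $0<r\le1$,
\[
\mu(B(x,r))\le\omega(r)\,\sigma(B(x,2r)),\qquad
\sigma(B(x,r))\le\omega(r)\,\mu(B(x,2r));
\]
\item $\mu$ has a spectrum contained in $\Z^d$.
\end{enumerate}
If $\ft\sigma$ vanishes at infinity, then $\Z^d$ can be replaced in \textup{(2)} by any prescribed unbounded set $S\subset\R^d$, and $\mu$ can be chosen so that $\ft\mu$ also vanishes at infinity.
\end{theorem}

The assumption that $\omega$ is unbounded cannot be removed (Example \ref{ex-bounded}).

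The scheme of the proof bears some resemblance to the work of Kolountzakis, Lai, Lai and Li on product measures \cite{KLLL}, which refines an argument of Greenfeld and Lev \cite{GL}. They push a spectrum of a product measure into a subgroup by translating its classes in successive steps. Orthogonality survives because, between different classes, it is supplied by the second factor. Completeness of the limit is read off from the Parseval sum over the classes already in place. As they show, one cannot appeal to weak limits of spectra for singular measures.

Here we create a spectrum where there was none. At each step we multiply the current measure by a circle, which supplies a spare frequency $(0,1)$ outside the subgroup $\R^d\times\{0\}$. We tilt the product measure so that this frequency picks up some of the missing Parseval sum. Then we translate it into the subgroup and leave the earlier frequencies fixed. One difference from \cite{KLLL} is that the measure changes with every move. The tilting factors are those of classical Riesz products \cite{Zyg,Pey}, except that their coefficients depend on $x$. The use of a high frequency to imitate a given function is familiar from the theory of Kronecker sets \cite{Rud}.

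Theorem \ref{main} answers the first question of Problem \ref{problem}.

\begin{corollary}\label{cor-support}
An infinite compact set $K\subset\R^d$ is the support of a spectral measure if and only if it has no isolated points. A nonempty finite set is such a support if and only if its normalized counting measure is spectral.
\end{corollary}

Recall that the upper and lower local dimensions of $\mu$ at $x$ are the upper and lower limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. Taking $\omega(r)=2+\log(1/r)$ gives at once the following answer to the second question.

\begin{corollary}\label{cor-dim}
For every compactly supported probability measure $\sigma$ without atoms, there is a singular spectral measure with the same support and the same upper and lower local dimensions at every point of the support.
\end{corollary}

\begin{corollary}\label{cor-conj}
There is a compactly supported spectral measure on $\R$ that is not translationally absolutely continuous, and that has two different local dimensions, each on a set of positive measure. Thus both assertions of Conjecture \ref{conj} are false on the line, even for orthogonal bases.
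\end{corollary}

In Theorem \ref{main} the spectrum is only a subset of $S$. For lacunary sequences we can prescribe the whole spectrum.

\begin{theorem}\label{lacunary}
Let $q>2$, and let $\lambda_0,\lambda_1,\ldots$ be nonzero vectors in $\R^d$ with $|\lambda_{n+1}|\ge q|\lambda_n|$ for all $n$. Then $\Lambda=\{\lambda_n:n\ge0\}$ is a spectrum of some probability measure on $\R^d$. If $\Lambda\subset\Z^d$, the measure can be taken on $[0,1]^d$.
\end{theorem}

For instance, $\{3^n:n\ge0\}$ is a spectrum of a measure on $[0,1]$. In contrast, $\{2^n:n\ge0\}$ is not a spectrum of any measure (Example \ref{ex-two}), so the condition $q>2$ is sharp.

\subsection{Notation and organization.}
We put $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ and $\ft\mu(t)=\int e_{-t}\,d\mu$. Balls are closed, and $|E|$ is the Lebesgue measure of a set $E$. A set $\Lambda$ is \textit{orthogonal for} a probability measure $\mu$ if $\ft\mu(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$. For such a set we define the \textit{defect}
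\[
D_{\mu,\Lambda}(\xi)=1-\sum_{\lambda\in\Lambda}|\ft\mu(\lambda-\xi)|^2 .
\]
Since $\langle e_\xi,e_\lambda\rangle_{L^2(\mu)}=\ft\mu(\lambda-\xi)$, the defect is the squared distance in $L^2(\mu)$ from $e_\xi$ to the span of $\{e_\lambda:\lambda\in\Lambda\}$. The functions $e_\xi$, $\xi\in\Q^d$, are complete in $L^2(\mu)$ by the uniqueness theorem for Fourier transforms. This gives the criterion of Jorgensen and Pedersen in the form we need.

\begin{lemma}[\cite{JP}]\label{criterion}
An orthogonal set $\Lambda$ is a spectrum of $\mu$ if and only if $D_{\mu,\Lambda}$ vanishes on $\Q^d$.
\end{lemma}

We fix an enumeration $\eta_0,\eta_1,\ldots$ of $\Q^d$. For $n\ge1$ we set $\xi_n=\eta_i$, where $2^i$ is the largest power of $2$ dividing $n$. Then
\begin{equation}\label{harmonic}
\sum_{n:\ \xi_n=\eta}\frac1n=\infty\qquad\text{for every }\eta\in\Q^d.
\end{equation}

Section \ref{sec2} contains the proofs of Theorem \ref{main} and its corollaries, and Section \ref{sec3} the proof of Theorem \ref{lacunary}. Section \ref{sec4} gives examples and shows that both theorems fail at their endpoints.

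\section{The proof of Theorem \ref{main}}\label{sec2}

\subsection{Setup of the proof.}
Let $\mathcal M$ be the set of probability measures $h\sigma$ with $h$ continuous and strictly positive on $K$. We call a sequence $(\gamma_k)$ in $\R^d$ \textit{admissible} if $|\gamma_{k+1}|>2|\gamma_k|+2$ for all $k$ and
\begin{equation}\label{admissible}
\lim_{k\to\infty}\int g\,e_{j\gamma_k}\,d\sigma=0\qquad\text{for all }g\in C(K)\text{ and }j=\pm1,\pm2 .
\end{equation}
Our spectrum will be a subsequence of an admissible sequence. The first part of the next lemma is a form of Wiener's theorem on continuous measures.

\begin{lemma}\label{lm-admissible}
There is an admissible sequence in $\Z^d$. If $\ft\sigma$ vanishes at infinity, then so does $\ft{g\sigma}$ for every $g\in C(K)$, and every unbounded set contains an admissible sequence.
\end{lemma}

\begin{proof}
It suffices to find a sequence that tends to infinity and satisfies \eqref{admissible}, and then to pass to a subsequence. Let $I_N=\{-N,\ldots,N\}^d$. For $g\in C(K)$ and an integer $j\ne0$,
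\[
\frac1{\#I_N}\sum_{\gamma\in I_N}\Big|\int g\,e_{j\gamma}\,d\sigma\Big|^2
=\iint g(x)\ol{g(y)}\,\frac1{\#I_N}\sum_{\gamma\in I_N}e_{j\gamma}(x-y)\,d\sigma(x)\,d\sigma(y).
\]
The inner average is bounded by $1$ and tends to $0$ unless $j(x-y)\in\Z^d$. The exceptional pairs form a null set because $\sigma$ has no atoms. So the left side tends to $0$. Now let $(g_i)$ be dense in $C(K)$. For each $k$ we can find $\gamma_k\in\Z^d$ with $|\gamma_k|>k$ and
\[
\sum_{i\le k}\ \sum_{j=\pm1,\pm2}\Big|\int g_i\,e_{j\gamma_k}\,d\sigma\Big|^2<\frac1k .
\]
This sequence satisfies \eqref{admissible}.

Every $g\in C(K)$ is a uniform limit on $K$ of linear combinations of exponentials. Hence if $\ft\sigma$ vanishes at infinity, so does $\ft{g\sigma}$. In that case every sequence tending to infinity satisfies \eqref{admissible}.
\end{proof}

Next we introduce the function that a new exponential will be made to correlate with. The same lemma is used in Section \ref{sec3}.

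\begin{lemma}\label{lm-residual}
Let $\Lambda$ be orthogonal for a probability measure $\mu$, let $\xi\in\R^d$, and let $n\ge1$. Suppose that $\ft\mu(\lambda-\xi)\ne0$ for at most $n$ points $\lambda\in\Lambda$, and put
\begin{equation}\label{def-a}
a=\frac1{8\sqrt n}\Big(e_\xi-\sum_{\lambda\in\Lambda}\ft\mu(\lambda-\xi)\,e_\lambda\Big).
\end{equation}
Then $|a|\le1/4$ everywhere, $\|a\|_{L^2(\mu)}\le1/(8\sqrt n)$, and
\begin{equation}\label{a-moments}
\int e_\lambda\,\ol a\,d\mu=0\quad(\lambda\in\Lambda),\qquad
\int e_\xi\,\ol a\,d\mu=\frac{D_{\mu,\Lambda}(\xi)}{8\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
The Bessel and Cauchy--Schwarz inequalities give $\sum_\lambda|\ft\mu(\lambda-\xi)|\le\sqrt n$. Hence $|a|\le(1+\sqrt n)/(8\sqrt n)\le1/4$. The other assertions hold because $8\sqrt n\,a$ is the component of $e_\xi$ orthogonal to all the $e_\lambda$.
\end{proof}

The following proposition is the step in which one frequency is moved into $\R^d$.

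\begin{proposition}\label{step}
Let $(\gamma_k)$ be admissible. Let $\mu\in\mathcal M$, let $\Lambda$ be an orthogonal set for $\mu$ with $n\ge1$ elements, and let $\xi\in\R^d$. Then for all large $k$ there are measures $\mu^{(k)}\in\mathcal M$ such that:
\begin{enumerate}
\item $\gamma_k\notin\Lambda$, and $\Lambda\cup\{\gamma_k\}$ is orthogonal for $\mu^{(k)}$;
\item $\frac14\mu\le\mu^{(k)}\le2\mu$, and $|\ft{\mu^{(k)}}-\ft\mu|\le n^{-1/2}$ on $\R^d$;
\item $\mu^{(k)}\to\mu$ weakly as $k\to\infty$;
\item $\ft{\mu^{(k)}}(\gamma_k-\xi)\to D_{\mu,\Lambda}(\xi)/(8\sqrt n)$ as $k\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be the Haar probability measure on the unit circle $\T$, and let $a$ be given by \eqref{def-a}. On $K\times\T$ we define
\[
w(x,z)=1+\ol{a(x)}\,z+a(x)\,\ol z,\qquad \rho=w\cdot(\mu\times m).
\]
Then $\frac12\le w\le\frac32$, $\int w\,dm=1$ and $\int z\,w\,dm=a$. So the first marginal of $\rho$ is $\mu$, and by \eqref{a-moments},
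\begin{equation}\label{rho-moments}
\int e_\lambda(x)\,\ol z\,d\rho=0\quad(\lambda\in\Lambda),\qquad
\int e_\xi(x)\,\ol z\,d\rho=\frac{D_{\mu,\Lambda}(\xi)}{8\sqrt n}.
\end{equation}
In particular, the frequencies $(\lambda,0)$, $\lambda\in\Lambda$, and $(0,1)$ are orthogonal for $\rho$.

We now replace $(0,1)$ by $(\gamma_k,0)$. For a function $F$ on $K\times\T$, put
\[
T_kF(x)=F(x,e_{\gamma_k}(x)).
\]
The map $T_k$ respects products and complex conjugation. Since $\mu$ has a continuous density with respect to $\sigma$, \eqref{admissible} gives
\begin{equation}\label{transfer}
\int T_kF\,d\mu\to\int F\,d(\mu\times m)
\quad\text{if }F=\sum_{|j|\le2}g_j(x)z^j\text{ with }g_j\in C(K).
\end{equation}
Thus the measure $(T_kw)\mu$ satisfies the required orthogonality relations approximately. We make them exact by a small correction.

The space $V=\operatorname{span}\{e_{\lambda-\lambda'}:\lambda,\lambda'\in\Lambda\}\subset C(K)$ contains the constants and is closed under conjugation. Choose a basis $f_1,\ldots,f_s$ of $V$ consisting of real functions that are orthonormal in $L^2(\mu)$. Let $F_1,\ldots,F_J$ be the list of functions
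\[
f_1(x),\ldots,f_s(x),\qquad \ol{e_\lambda(x)}\,z,\qquad e_\lambda(x)\,\ol z\qquad(\lambda\in\Lambda).
\]
This list is closed under conjugation, and it is orthonormal in $L^2(\mu\times m)$. Indeed, members containing different powers of $z$ are orthogonal because of the second factor, and members containing the same power are orthonormal because of the first. By \eqref{transfer}, the Gram matrix of $T_kF_1,\ldots,T_kF_J$ in $L^2(\mu)$ tends to the identity, and
\[
\varepsilon_{k,j}:=\int F_j\,d\rho-\int(T_kF_j)(T_kw)\,d\mu\longrightarrow0\qquad(1\le j\le J).
\]
So for large $k$ there is a linear combination $p_k$ of the functions $\ol{T_kF_j}$ such that
\begin{equation}\label{correction}
\int(T_kF_j)\,p_k\,d\mu=\varepsilon_{k,j}\qquad(1\le j\le J),
\end{equation}
and its coefficients tend to $0$. The $T_kF_j$ are bounded uniformly in $k$, so $p_k\to0$ uniformly on $K$. Since the list is closed under conjugation, $\ol{p_k}$ also satisfies \eqref{correction}. We may therefore replace $p_k$ by its real part. Define
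\[
\mu^{(k)}=(T_kw+p_k)\,\mu .
\]
For large $k$ we have $\frac14\le T_kw+p_k\le2$. By \eqref{correction},
\[
\int T_kF_j\,d\mu^{(k)}=\int F_j\,d\rho\qquad(1\le j\le J).
\]
Applied to $f_1,\ldots,f_s$, this says that $\mu^{(k)}$ and $\mu$ give the same integral to each function in $V$. Hence $\mu^{(k)}\in\mathcal M$, and $\Lambda$ is orthogonal for $\mu^{(k)}$. Applied to $e_\lambda(x)\ol z$, together with \eqref{rho-moments}, it says that $\ft{\mu^{(k)}}(\gamma_k-\lambda)=0$ for $\lambda\in\Lambda$. This proves (1).

The total variation of $\mu^{(k)}-\mu$ is at most $2\|a\|_{L^2(\mu)}+\sup_K|p_k|$, which is less than $n^{-1/2}$ for large $k$. This completes the proof of (2). Finally, since $p_k\to0$ uniformly, (3) follows from \eqref{transfer} with $F=g(x)w$, $g\in C(K)$. Likewise (4) follows from \eqref{transfer} with $F=e_\xi(x)\ol z\,w$ and from \eqref{rho-moments}.
\end{proof}

Singularity of the limit measure will come from the sparseness of its spectrum. This is known (compare \cite{HLL}), and we include a short proof.

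\begin{lemma}\label{lm-singular}
Let $\Lambda$ be a spectrum of $\mu$. Suppose that distinct points of $\Lambda$ are more than $2$ apart, and that $\R^d\setminus\Lambda$ contains arbitrarily large balls. Then $\mu$ is singular with respect to Lebesgue measure.
\end{lemma}

\begin{proof}
Otherwise there is a Borel set $E$ with $0<|E|<\infty$ on which $d\mu=g\,dx$, where $g\ge c>0$. The Parseval identity for $e_\xi\mathbf 1_E/g\in L^2(\mu)$ reads
\[
\sum_{\lambda\in\Lambda}|\ft{\mathbf 1_E}(\lambda-\xi)|^2=\int_E\frac{dx}{g}=:\kappa>0\qquad(\xi\in\R^d).
\]
We integrate over $\xi$ in a unit ball $B$ whose distance from $\Lambda$ exceeds $R$. The balls $\lambda-B$ are disjoint, so
\[
\kappa|B|\le\int_{|t|>R}|\ft{\mathbf 1_E}(t)|^2\,dt .
\]
This is impossible for large $R$.
\end{proof}

\subsection{Completion of the proof.}
For $x\in K$ and $0<r\le1$, let
\[
\varphi_{x,r}(y)=\min\big\{1,\ \max\{0,\,2-|y-x|/r\}\big\}.
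\]
This function equals $1$ on $B(x,r)$ and vanishes outside $B(x,2r)$. For $\mu\in\mathcal M$ we write
\[
\Theta_\mu(x,r)=\log\frac{\int\varphi_{x,r}\,d\mu}{\int\varphi_{x,r}\,d\sigma}.
\]
Weak convergence of probability measures on $K$ is uniform on compact subsets of $C(K)$. The families $\{e_t:|t|\le R\}$ and $\{\varphi_{x,r}:x\in K,\ r_0\le r\le1\}$, $r_0>0$, are compact. On the second family, the integral with respect to a fixed $\mu\in\mathcal M$ has a positive minimum. So Proposition \ref{step}(3) implies that
\begin{equation}\label{uniform}
\ft{\mu^{(k)}}\to\ft\mu\ \text{ uniformly on }B(0,R),\qquad
\Theta_{\mu^{(k)}}\to\Theta_\mu\ \text{ uniformly on }K\times[r_0,1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lm-admissible}, we may fix an admissible sequence $(\gamma_k)$ in $\Z^d$, or in $S$ when $\ft\sigma$ vanishes at infinity. Start with $\mu_1=\sigma$ and $\lambda_1=\gamma_1$. We construct measures $\mu_n=h_n\sigma\in\mathcal M$ and distinct points $\lambda_n$ of the sequence such that $\Lambda_n=\{\lambda_1,\ldots,\lambda_n\}$ is orthogonal for $\mu_n$ and
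\begin{equation}\label{ball-bound}
|\Theta_{\mu_n}(x,r)|\le(1-2^{1-n})\log\omega(r)\qquad(x\in K,\ 0<r\le1).
\end{equation}
We abbreviate $D_n=D_{\mu_n,\Lambda_n}$ and set $R_0=0$.

Suppose that $\mu_n$ and $\Lambda_n$ have been constructed. Choose $R_n\ge R_{n-1}+1$ so that $|\lambda-\eta_i|\le R_n$ for all $\lambda\in\Lambda_n$ and $i\le n$. When $\ft\sigma$ vanishes at infinity, Lemma \ref{lm-admissible} allows us to require also that
\begin{equation}\label{far}
|\ft{\mu_n}(t)|\le4^{-n}\qquad(|t|>R_n).
\end{equation}
Next choose $r_n\in(0,1]$ so small that
\begin{equation}\label{small-r}
\log4+\max_K|\log h_n|\le\tfrac12\log\omega(r_n).
\end{equation}
Apply Proposition \ref{step} to $\mu_n$, $\Lambda_n$ and $\xi_n$, and put $\mu_{n+1}=\mu^{(k)}$ and $\lambda_{n+1}=\gamma_k$. By \eqref{uniform} and Proposition \ref{step}(4), we can take $k$ so large that
\begin{align}
|\ft{\mu_{n+1}}-\ft{\mu_n}|&\le4^{-n}\quad\text{on }B(0,R_n),\label{c1}\\
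|\Theta_{\mu_{n+1}}-\Theta_{\mu_n}|&\le2^{-n}\log\omega(1)\quad\text{on }K\times[r_n,1],\label{c2}\\
|\ft{\mu_{n+1}}(\lambda_{n+1}-\xi_n)|&\ge\frac{D_n(\xi_n)}{16\sqrt n}.\label{c3}
\end{align}
For $r\ge r_n$, the bound \eqref{ball-bound} for $\mu_{n+1}$ follows from \eqref{c2}. For $r<r_n$, Proposition \ref{step}(2) and \eqref{small-r} give $|\Theta_{\mu_{n+1}}(x,r)|\le\frac12\log\omega(r)$, which is also sufficient. This completes the induction.

By \eqref{c1}, the transforms $\ft{\mu_n}$ converge locally uniformly. Hence $\mu_n$ converges weakly to a probability measure $\mu$ on $K$, and
\begin{equation}\label{tail}
|\ft\mu-\ft{\mu_n}|\le2\cdot4^{-n}\quad\text{on }B(0,R_n).
\end{equation}
The set $\Lambda=\bigcup_n\Lambda_n$ is orthogonal for $\mu$, since for $i\neq j$ we have $\ft{\mu_n}(\lambda_i-\lambda_j)=0$ for all large $n$.

\medskip
\noindent{\bf Claim:} $\Lambda$ is a spectrum of $\mu$.
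\medskip

Fix $\eta=\eta_i$ and let $n>i$. The $n$ points $\lambda-\eta$, $\lambda\in\Lambda_n$, lie in $B(0,R_n)$, and all our Fourier transforms are bounded by $1$. So \eqref{c1} gives
\[
D_{n+1}(\eta)\le D_n(\eta)+2n4^{-n}-|\ft{\mu_{n+1}}(\lambda_{n+1}-\eta)|^2 .
\]
The defects are nonnegative and $\sum_n n4^{-n}<\infty$. It follows that $D_n(\eta)$ converges and that the subtracted terms are summable. By \eqref{c3}, therefore,
\[
\sum_{n:\ \xi_n=\eta}\frac{D_n(\eta)^2}{n}<\infty .
\]
In view of \eqref{harmonic}, the limit of $D_n(\eta)$ must be $0$. Now keep only the terms with $\lambda\in\Lambda_n$ in the Parseval sum for $\mu$. By \eqref{tail},
\[
0\le D_{\mu,\Lambda}(\eta)\le D_{\mu,\Lambda_n}(\eta)\le D_n(\eta)+4n4^{-n}\longrightarrow0 .
\]
The claim follows from Lemma \ref{criterion}.

\medskip

The spectrum $\Lambda$ is contained in $\{\gamma_k\}$. This gives (2), or its version for $S$, and $\mu$ is singular by Lemma \ref{lm-singular}. Passing to the limit in \eqref{ball-bound}, we get
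\[
\omega(r)^{-1}\int\varphi_{x,r}\,d\sigma\le\int\varphi_{x,r}\,d\mu\le\omega(r)\int\varphi_{x,r}\,d\sigma .
\]
This proves (1), and it shows that $\supp\mu=K$.

Finally, suppose that $\ft\sigma$ vanishes at infinity, and let $R_n<|t|\le R_{n+1}$. By \eqref{far}, Proposition \ref{step}(2) and \eqref{tail},
\begin{align*}
|\ft\mu(t)|&\le|\ft{\mu_n}(t)|+|\ft{\mu_{n+1}}(t)-\ft{\mu_n}(t)|+|\ft\mu(t)-\ft{\mu_{n+1}}(t)|\\
&\le4^{-n}+n^{-1/2}+2\cdot4^{-n-1}.
\end{align*}
So $\ft\mu$ vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-support}]
The necessity is known (see \cite{LW}). Suppose that $\mu$ has a spectrum $\Lambda$ and an atom at $x$. The Parseval identity for $\mathbf 1_{\{x\}}$ gives $\#\Lambda\cdot\mu(\{x\})^2=\mu(\{x\})$. So $L^2(\mu)$ is finite-dimensional, $\supp\mu$ is finite, and all atoms have the same mass. This settles the finite case. It also shows that an infinite support has no isolated points, since an isolated point of the support is an atom.

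Conversely, let $K$ be infinite and compact with no isolated points, and let $(U_i)_{i\ge1}$ be a base of nonempty relatively open subsets of $K$. Each $U_i$ contains a Cantor set, and hence carries a probability measure $\sigma_i$ without atoms. Apply Theorem \ref{main} to $\sigma=\sum_i2^{-i}\sigma_i$, whose support is $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
Let $C\subset[2,3]$ be a translate of the middle-third Cantor set. Let $\sigma$ be the average of Lebesgue measure on $[0,1]$ and the natural probability measure on $C$, and let $\mu$ be given by Corollary \ref{cor-dim}. Its local dimension is $1$ at every point of $[0,1]$ and $\log2/\log3$ at every point of $C$. Both sets have positive $\mu$-measure, as does $F=[\frac13,\frac23]$.

Since $\mu$ is singular, there is a Borel set $E\subset F$ with $|E|=\frac13$ and $\mu(E)=0$. By Fubini's theorem,
\[
\int_{-1/3}^{1/3}\mu(E+t)\,dt=\int\big|E\cap[y-\tfrac13,y+\tfrac13]\big|\,d\mu(y)\ge\tfrac13\,\mu(F)>0 .
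\]
So $\mu((E\cap F)+t)>0$ for some $|t|\le\frac13$, although $\mu(E)=0$. Thus $\mu$ is not translationally absolutely continuous. Note that both $F$ and $F+t$ lie in $\supp\mu$.
\end{proof}

\section{The proof of Theorem \ref{lacunary}}\label{sec3}

Here the frequencies cannot be chosen as far out as we please, and all of $\Lambda$ must be orthogonal at every stage. We work with measures whose Fourier transforms have compact support. The moves are then exact, and no correction term is needed. Put
\[
\delta=\tfrac13\Big(1-\frac2q\Big),
\]
so that $0<\delta<\frac13$, $\ 2/q<1-\delta$ and $q-1>1+\delta$. The assumption $q>2$ is used through the following lemma.

\begin{lemma}\label{lm-differences}
If $i\ne j$ and $|\lambda_i-\lambda_j-\lambda_n|\le\delta|\lambda_n|$, then $i=n$.
\end{lemma}

\begin{proof}
If $\max\{i,j\}<n$, then $|\lambda_i-\lambda_j|\le(2/q)|\lambda_n|<(1-\delta)|\lambda_n|$. If $s=\max\{i,j\}>n$, then
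\[
|\lambda_i-\lambda_j|\ge(1-1/q)|\lambda_s|\ge(q-1)|\lambda_n|>(1+\delta)|\lambda_n| .
\]
If $i<j=n$, then $|\lambda_i-\lambda_j-\lambda_n|=|\lambda_i-2\lambda_n|>|\lambda_n|$. Each of these cases contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lacunary}]
Choose a positive integer $N$ with $5q^{-N}\le\delta$, and put $L_l=|\lambda_{lN}|$. Then
\begin{equation}\label{gap}
5L_{l-1}\le\delta L_l\le\tfrac13L_l\qquad(l\ge1).
\end{equation}
We construct probability measures $\mu_l$, $l\ge0$, such that $\Lambda$ is orthogonal for $\mu_l$ and $\ft{\mu_l}$ vanishes outside $B(0,2L_l)$. We write $D_l=D_{\mu_l,\Lambda}$.

Let $\mu_0=|\psi|^2dx$, where $\|\psi\|_{L^2(\R^d)}=1$ and $\ft\psi$ is smooth and supported in $B(0,L_0/2)$. Then $\ft{\mu_0}$ vanishes outside $B(0,L_0)$. Distinct points of $\Lambda$ are at distance at least $(q-1)L_0>L_0$, so $\Lambda$ is orthogonal for $\mu_0$.

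Suppose that $\mu_{l-1}$ has been constructed. Put $n=lN$ and $\gamma=\lambda_n$. Let $\xi=\xi_l$ if $|\xi_l|\le L_{l-1}$, and let $\xi=0$ otherwise. If $\ft{\mu_{l-1}}(\lambda_j-\xi)\ne0$, then $|\lambda_j|\le3L_{l-1}<L_l$, so $0\le j<n$. Thus Lemma \ref{lm-residual} applies to $\mu_{l-1}$, $\Lambda$, $\xi$ and $n$. It gives a trigonometric polynomial $a$ with frequencies in $B(0,3L_{l-1})$. Define
\[
\mu_l=(1+\ol a\,e_\gamma+a\,\ol{e_\gamma})\,\mu_{l-1},
\]
which is a positive measure because $|a|\le\frac14$. If $u$ denotes the Fourier transform of $\ol a\,\mu_{l-1}$, then
\begin{equation}\label{three-terms}
\ft{\mu_l}(t)=\ft{\mu_{l-1}}(t)+u(t-\gamma)+\ol{u(-t-\gamma)} .
\end{equation}
The function $u$ vanishes outside $B(0,5L_{l-1})\subset B(0,\delta L_l)$. So by \eqref{gap}, $\ft{\mu_l}$ vanishes outside $B(0,2L_l)$, and
\begin{equation}\label{frozen}
\ft{\mu_l}=\ft{\mu_{l-1}}\quad\text{on }B(0,2L_{l-1}).
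\end{equation}
In particular, $\mu_l$ is a probability measure.

To check orthogonality, let $t=\lambda_i-\lambda_j$ with $i\ne j$. If $i\ne n$, then $u(t-\gamma)=0$ by Lemma \ref{lm-differences}. If $i=n$, then by \eqref{a-moments},
\[
u(t-\gamma)=u(-\lambda_j)=\int e_{\lambda_j}\ol a\,d\mu_{l-1}=0 .
\]
The same argument applies to $-t$. Hence all three terms in \eqref{three-terms} vanish, and the induction is complete.

Now take $t=\gamma-\xi$ in \eqref{three-terms}. The first and third terms vanish by \eqref{gap}, so
\[
\ft{\mu_{l-1}}(\gamma-\xi)=0,\qquad \ft{\mu_l}(\gamma-\xi)=u(-\xi)=\frac{D_{l-1}(\xi)}{8\sqrt{lN}} .
\]
By \eqref{frozen}, $\ft{\mu_l}$ agrees with $\ft{\mu_{l-1}}$ wherever the latter is nonzero. Therefore $D_l\le D_{l-1}$ everywhere, and
\[
D_l(\xi)\le D_{l-1}(\xi)-\frac{D_{l-1}(\xi)^2}{64\,lN}.
\]
For a fixed $\eta\in\Q^d$, this inequality holds with $\xi=\eta$ for all large $l$ such that $\xi_l=\eta$. By \eqref{harmonic}, $D_l(\eta)$ decreases to $0$.

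By \eqref{frozen}, the functions $\ft{\mu_l}$ are eventually independent of $l$ on each ball. Their limit is therefore continuous, and by L\'evy's continuity theorem it is the Fourier transform of a probability measure $\mu$. The set $\Lambda$ is orthogonal for $\mu$. Moreover, $\ft\mu$ agrees with $\ft{\mu_l}$ wherever the latter is nonzero, so $D_{\mu,\Lambda}\le D_l$ for every $l$. By Lemma \ref{criterion}, $\Lambda$ is a spectrum of $\mu$.

Finally, suppose that $\Lambda\subset\Z^d$. Let $\mu'$ be the image of $\mu$ under the reduction $\pi:\R^d\to[0,1)^d$ modulo $\Z^d$. The map $f\mapsto f\circ\pi$ is an isometry of $L^2(\mu')$ into $L^2(\mu)$ that sends $e_\lambda$ to $e_\lambda$ for each $\lambda\in\Lambda$. Hence $\Lambda$ is also a spectrum of $\mu'$.
\end{proof}

\section{Examples}\label{sec4}

We first apply Theorem \ref{main} to sets whose natural measures are known not to be spectral.

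\begin{example}
Let $K$ be the middle-third Cantor set and $s=\log2/\log3$. Taking for $\sigma$ the natural measure on $K$, we obtain a spectral measure $\mu$ with support $K$ and a constant $c>0$ such that
\[
\frac{c\,r^s}{\log(2/r)}\le\mu(B(x,r))\le c^{-1}r^s\log(2/r)\qquad(x\in K,\ 0<r\le1).
\]
So the contrast between the ratios $1/3$ and $1/4$ found in \cite{JP} concerns the self-similar measures and not the underlying sets. In the same way, for $d\ge2$ the unit sphere in $\R^d$ supports a spectral measure of local dimension $d-1$ at every point.
\end{example}

\begin{example}
Let $\sigma$ be normalized Lebesgue measure on a disk or a triangle $K$. Neither set is spectral \cite{Fug,LM}. Nevertheless, every unbounded subset of $\R^2$ contains a spectrum of a measure that has support $K$, local dimension $2$ at every point, and Fourier transform vanishing at infinity. Similarly, some measure with support $[0,1]$ has a spectrum consisting of primes.
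\end{example}

\begin{example}
Let $\sigma$ be the law of a number in $[0,1]$ whose binary digits are independent and equal to $1$ with probability $p$, where $0<p<\frac12$. This measure is not spectral, since its weights are unequal \cite{DC}, and its local dimensions take a continuum of values. By Corollary \ref{cor-dim}, there is a spectral measure whose local dimension has exactly the same level sets.
\end{example}

\subsection{Failure at the endpoints.}
We end by showing that the hypotheses on $\omega$ and on $q$ are needed.

\begin{example}\label{ex-bounded}
Let $\sigma$ be the measure on $[0,1]\cup C$ used in the proof of Corollary \ref{cor-conj}. Suppose that $\mu$ satisfies Theorem \ref{main}(1) with a bounded function $\omega$. Then $\mu(B(x,r))=O(r)$ uniformly for $x\in[0,1]$, so the restriction of $\mu$ to $[0,1]$ is absolutely continuous. If also $\supp\mu=[0,1]\cup C$, then $\mu$ has both a nonzero absolutely continuous part and a nonzero singular part. By the law of pure type \cite{HLL}, such a measure has no Fourier frame, and in particular it is not spectral.
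\end{example}

\begin{example}\label{ex-two}
Suppose that $\Lambda=\{2^n:n\ge0\}$ is orthogonal for a probability measure $\mu$ on $\R$. Then $\ft\mu(2^n)=\ft\mu(2^{n+1}-2^n)=0$ for every $n\ge0$. So the constant function $1$ is orthogonal to every $e_\lambda$, $\lambda\in\Lambda$, and $\Lambda$ is not a spectrum of $\mu$. Thus Theorem \ref{lacunary} is false for $q=2$.
\end{example}

\end{document}
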